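# Stable and Unstable Loop States of a Double-Well-Lattice BEC in the Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which states on the loop of a condensate in a two-dimensional double-well lattice are dynamically stable. We work with the continuum Gross-Pitaevskii equation, keeping all bands and all perturbation wave vectors. For deep lattices we prove that the stable states fill open lobes along the zone edge, and we obtain their asymptotically exact boundary. The lobes are invisible in the nearest-neighbor model, whose stable set has zero area. We also prove that the loop state at the $X$ point is unstable whenever its chemical potential lies below an explicit linear level. This includes parameters for which numerical work reported it to be stable.

## I. Introduction

Condensates in optical lattices can be held in excited states long enough to be studied [1,2]. Some of these states owe their existence to interactions. The best known belong to the loop that a nonlinear Bloch band develops at the zone edge [3,4]. A lattice with two wells per cell favors such loops, because they grow out of period-doubled states [5,6].

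Hui, Barnett, Porto and Das Sarma [7] studied the two-dimensional double-well lattice. They found a loop at arbitrarily weak interaction and mapped its stability numerically, reporting a regime in which the state at $X$ is stable. They also gave a tight-binding threshold for that state. Koller *et al.* [2] prepared loop states along $\Gamma X$, extended the numerical analysis, and observed decay where it predicted stability.

Rigorous work has addressed the bifurcation of loops in one dimension [8] and the validity of tight-binding approximations [9,10]. To our knowledge, stability of a loop state in the two-dimensional continuum has not been proved. Convergence to a tight-binding model is not enough, since that model turns out to be marginal everywhere it is stable.

Here we go one order further in the tunneling amplitude and obtain the stability diagram of the top of the loop in a deep lattice (Theorem 2). We also prove an instability at $X$ that needs no deep-lattice assumption (Theorem 1). It comes from the degeneracy between $X$ and the rotated point $Y$. The same degeneracy is known from two-mode, variational and numerical studies to produce intraband tunneling and complex orbital order [11–13].

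Section II introduces the lattice and Sec. III the loop states. Section IV gives the two theorems and proves the first. Section V solves the tight-binding problem, and Sec. VI controls the corrections to it and proves the second. Section VII concludes.

## II. The Double-Well Lattice

We use the model of Ref. [7], with lengths in units of $1/k_L$, energies in units of $E_R$, and the origin at a deep well:

$$V=V_1W-2V_2\cos2x\cos2y,\qquad W=-\cos2x-\cos2y. \tag{1}$$

The deep (A) wells lie on $\pi\mathbb Z^2$, and the shallow (B) wells are displaced by $(\pi/2,\pi/2)$. Wave functions have unit norm on the cell $[-\pi/2,\pi/2]^2$. The energy and the stationary equation are

$$E[\psi]=\int|\nabla\psi|^2+V|\psi|^2+\tfrac g2|\psi|^4,\qquad H_\psi\psi\equiv(-\nabla^2+V+g|\psi|^2)\psi=\mu\psi. \tag{2}$$

Our $g>0$ equals $\pi^2g\bar\rho/E_R$ in the notation of Ref. [7]. Bloch states are written $\psi=e^{i\mathbf k\cdot\mathbf r/\pi}u$ with $u$ periodic, so that $X=(\pi,0)$, $Y=(0,\pi)$ and $M=(\pi,\pi)$. We set $H(\mathbf k)=(-i\nabla+\mathbf k/\pi)^2+V$ and write $H_0(\mathbf k)$ for this operator at $V_1=0$.

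At $V_1=0$ the linear problem separates in the variables $x\pm y$ into two copies of

$$h=-2\partial_s^2-V_2\cos2s .$$

Let $e_0<e_1<\cdots$ be the eigenvalues of $h$ at Bloch phase $\pi/2$. They are the zeros of its Hill discriminant $F$, an entire function of order $1/2$ [14]. Hence

$$F(e_0+z)=-\frac zt\prod_{n\ge1}\Big(1-\frac z{e_n-e_0}\Big),\qquad S\equiv\sum_{n\ge1}\frac1{e_n-e_0}. \tag{3}$$

The first identity defines the tunneling amplitude $t$.

Put $\sigma=\sqrt{V_2}$. The standard Mathieu asymptotics [15] say that, as $\sigma\to\infty$, the $n$th band lies at $-V_2+(4n+2)\sigma+O(1)$, and that $t\simeq8\pi^{-1/2}\sigma^{3/2}e^{-2\sigma}$. Since the harmonic series diverges, and since $e_n\ge2n^2-V_2$, we have

$$\sigma S\to\infty,\qquad S=O(1). \tag{4}$$

Solving $F=2\cos p$ gives the lowest band of $h$ as $e_0-2t\cos p+4St^2\cos^2p+O(t^3)$, also for bounded complex $p$. The two lowest eigenvalues of $H_0(\mathbf k)$ are therefore $\bar e\pm\epsilon+O(t^3)$, where

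$$\epsilon(\mathbf k)=-4t\cos\tfrac{k_x}2\cos\tfrac{k_y}2,\qquad \bar e(\mathbf k)=2e_0+4St^2(1+\cos k_x\cos k_y). \tag{5}$$

## III. Mean-Field States of the Loop

### A. Arbitrary depth

At $X$, a function even in $x$ vanishes on $x=\pm\pi/2$, and an odd one vanishes on $x=0$. Each parity sector is thus a Dirichlet problem on a strip. Let $\psi_A$ minimize $E$ in the even sector, chosen positive for $|x|<\pi/2$. This is the currentless state at the top of the loop.

For any stationary $\psi$ and any normalized $\phi$ with the same Bloch phases,

$$E[\phi]-E[\psi]=\langle\phi,(H_\psi-\mu)\phi\rangle+\tfrac g2\int(|\phi|^2-|\psi|^2)^2. \tag{6}$$

This is the familiar convexity in the density [16]. Being positive, $\psi_A$ is the ground state of $H_{\psi_A}$ in its sector. Equation (6) then shows that it is unique, and hence even in $y$.

The existence of the loop at weak interaction [7] follows by the same reasoning.

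**Proposition.** Let $\rho_A$ be the density of $\psi_A$ at $V_1=0$, and let $\rho_B$ be its translate by $(\pi/2,\pi/2)$. If

$$0\le V_1<\frac g{16}\int(\rho_A-\rho_B)^2,$$

then the lowest states at $X$ are a conjugate pair with opposite nonzero currents, and $\psi_A$ lies strictly above them. The bound is positive for every $g>0$ and every depth.

*Proof.* At $V_1=0$, let $\psi_B$ be the translate of $\psi_A$. It minimizes $E$ in the odd sector, with the same energy $E_*$. The translation reverses the sign of $W$, so $(\psi_A+i\psi_B)/\sqrt2$ has energy $E_*-\frac g8\int(\rho_A-\rho_B)^2$ for every $V_1$. A state of definite parity has energy at least $E_*-2V_1$. A minimizer therefore has nonzero even and odd parts $\psi_e,\psi_o$.

Now

$$\int|\psi|^4=\int(|\psi_e|^2+|\psi_o|^2)^2+4\int(\mathrm{Re}\,\bar\psi_e\psi_o)^2 .$$

So $f_e+if_o$ is also a minimizer, where $f_{e,o}$ equal $|\psi_{e,o}|$ on their respective strips. Each is the positive ground state of $H_{f_e+if_o}$ in its sector. By Eq. (6), every minimizer is a combination of $f_e$ and $f_o$ with the same density, and so equals $f_e\pm if_o$ up to a phase. Its current through $x=0$ is proportional to $\pm\int f_e\,\partial_xf_o\,dy$, which is nonzero by Hopf's lemma. ∎

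### B. Deep lattices

Define the staggering, the on-site interaction and the detuning of the B wells by

$$\Delta=2V_1,\qquad G=g\sigma/\pi,\qquad D=G-2\Delta .$$

By the *deep limit* we mean $V_2\to\infty$ with $\Delta/t\ge0$ and $G/t$ fixed and $D>0$. In the tight-binding notation of Ref. [7], $G=2U\rho$.

To leading order, the amplitudes $(\alpha,\beta)$ on the two sublattices satisfy $\alpha^2+\beta^2=1$ and lie in the kernel of $L(\epsilon(\mathbf k))$, where

$$L(\epsilon')=\begin{pmatrix}G\alpha^2-\Delta-\nu&\epsilon'\\ \epsilon'&G\beta^2+\Delta-\nu\end{pmatrix},\qquad \nu=\mu-2e_0. \tag{7}$$

Writing $(\alpha,\beta)=(\cos\frac\theta2,\sin\frac\theta2)$ gives

$$\epsilon=\tfrac G2\sin\theta-\Delta\tan\theta. \tag{8}$$

The *top of the loop* is the branch with $G\cos^3\theta>2\Delta$. On it $d\epsilon/d\theta>0$, so the solution is nondegenerate. It covers the region

$$\mathcal T=\{\mathbf k:\ |\epsilon|^{2/3}+\Delta^{2/3}<(G/2)^{2/3}\}$$

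found in Ref. [7]. In Sec. VI we continue this branch to exact solutions of Eq. (2).

## IV. Stability

The Bogoliubov frequencies at wave vector $\mathbf q$ are the eigenvalues of

$$\mathcal L=\begin{pmatrix}H(\mathbf k+\mathbf q)-\mu+2g|u|^2&gu^2\\-g\bar u^2&-H(\mathbf q-\mathbf k)+\mu-2g|u|^2\end{pmatrix}. \tag{9}$$

As in Ref. [7], a state is dynamically stable if all of them are real for every $\mathbf q$. The spectrum is invariant under complex conjugation, and it changes sign under $\mathbf q\to-\mathbf q$.

### A. The state at X

Let $\Lambda$ be the lowest eigenvalue of the linear operator $-\nabla^2+V$ at $M$, among functions odd in $x$ and even in $y$.

**Theorem 1.** For any $V_1$, $V_2$ and $g>0$, the state $\psi_A$ is dynamically unstable if its chemical potential satisfies $\mu\le\Lambda$.

*Proof.* Since $\psi_A$ is real, the squared frequencies are the eigenvalues of $L_-L_+$, where $L_-=H_{\psi_A}-\mu$ and $L_+=L_-+2g\psi_A^2$. Restrict both operators to functions that are even in $y$ and have Bloch phases $(p,\pi)$. Let $\ell(p)$ be the lowest eigenvalue of $L_-$ there.

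At $p=0$, use the trial function $\psi_Y(x,y)=\psi_A(y,x)$. It solves Eq. (2) with the same $\mu$, and $\int\psi_Y^4=\int\psi_A^4$. Therefore

$$\ell(0)\le g\int(\psi_A^2-\psi_Y^2)\psi_Y^2=-\frac g2\int(\psi_A^2-\psi_Y^2)^2<0. \tag{10}$$

The last inequality is strict because the two states have different nodal lines.

At $p=\pi$, separate by parity in $x$. Even functions vanish on the whole cell boundary. They are admissible in the strip problem, where $L_-\ge0$ with kernel spanned by $\psi_A$, and none is a nonzero multiple of $\psi_A$. On odd functions, $L_-\ge\Lambda-\mu+g\psi_A^2$. Thus $\ell(\pi)>0$.

Let $p_0=\sup\{p\in[0,\pi]:\ell(p)<0\}$. Then $\ell(p_0)=0$, so $L_+$ is strictly positive at and near $p_0$. Choose $p$ near $p_0$ with $\ell(p)<0$. The self-adjoint operator $L_+^{1/2}L_-L_+^{1/2}$ then has a negative eigenvalue $\omega^2$. ∎

The last step is the band-crossing argument used in one dimension by Bronski and Rapti [17]. The new point is that Eq. (10) forces a crossing.

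To check the hypothesis, let $\Lambda_X$ be the lowest linear eigenvalue at $X$. For any normalized even trial function $\phi$,

$$\mu=2E[\psi_A]-\langle\psi_A,(-\nabla^2+V)\psi_A\rangle\le2E[\phi]-\Lambda_X .$$

Separation of variables and $|W|\le2$ give

$$\Lambda_X\ge4a_0-2V_1,\qquad \Lambda\ge2(a_0+a_1)-2V_1,$$

where $a_0,a_1$ are the Mathieu characteristic values at parameter $V_2/4$. With a Gaussian $\phi$ one finds $\mu<\Lambda$ for all large $V_2$, provided $V_1$ is bounded and $g$ stays below a constant less than $4\pi$.

The hypothesis also holds for the main example of Ref. [7], where $V_1=0.4$, $V_2=8$ and $g=0.4\pi^2$. The tabulated values are $a_0=-1.5140$ and $a_1=2.3792$ [18]. Taking $\phi\propto\cos^4x\cos^4y$ on the cell gives

$$E[\phi]=\frac{32}7-10.88+0.2\Big(\frac{12870}{4900}\Big)^2<-4.92 .$$

Hence $\mu<-2.9$, while $\Lambda>0.9$. The state at $X$ is unstable for these parameters.

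### B. The stability diagram

By symmetry we may write

$$\mathbf k=(\pi+\xi,\kappa),\qquad 0\le\kappa\le\pi,\quad|\xi|\le\pi-\kappa .$$

Here $\kappa$ runs along the zone edge from $X$ to $M$, and $\xi$ is the distance from the edge. Define

$$P(\omega)=\big[(G-\omega)(D+\omega)+\epsilon_+^2\big]\big[(G+\omega)(D-\omega)+\epsilon_-^2\big]-G^2(D^2-\omega^2), \tag{11}$$

$$m(\kappa)=t^{-4}\max_{q_y}\ \min_{0\le\omega\le D}P(\omega)\quad\text{evaluated at}\quad\epsilon_\pm=4t\cos\tfrac{\kappa\pm q_y}2 .$$

**Theorem 2.** Fix a compact set $\mathcal K\subset\mathcal T$ and a margin $\eta>0$. In the deep limit, for all sufficiently large $V_2$, the top of the loop continues to exact solutions of Eq. (2) for every $\mathbf k\in\mathcal K$. Such a state is dynamically stable if all three inequalities

$$\xi^2\le2SD\Big(\frac{\cos\kappa}{2-\cos\kappa}-\eta\Big),\qquad \xi^2\le\kappa^2-\eta SD,\qquad m(\kappa)\le-\eta \tag{12}$$

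hold. It is dynamically unstable if any one of them holds with $\le$ replaced by $\ge$ and $\eta$ by $-\eta$.

The third condition is governed by

$$t_*=\frac18\sqrt{\frac{D^3}{2G-D}}. \tag{13}$$

This is the tight-binding threshold at $X$ given in Ref. [7], if $Un$ and $\Delta$ there are read as $G$ and the full offset $2\Delta$. We show below that $m<0$ for all $\kappa$ when $t<t_*$, and that $m(\kappa)>0$ when $t\cos(\kappa/2)>t_*$.

For $t<t_*$, then, the stable set consists asymptotically of the lobes

$$|\xi|<|\kappa|,\qquad \xi^2<2SD\,\frac{\cos\kappa}{2-\cos\kappa} \tag{14}$$

and their images under rotation. They have width of order $\sqrt{SD}$, pinch off at $X$, and end halfway to $M$. For $t>\sqrt2\,t_*$, no state over $\mathcal K$ is stable.

## V. Tight-Binding Model

Let $\epsilon_\pm=\epsilon(\mathbf k\pm\mathbf q)$ and $R=G\,\mathrm{diag}(\alpha^2,\beta^2)$. The leading-order Bogoliubov matrix is

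$$\mathsf M_0=\begin{pmatrix}L(\epsilon_+)+R&R\\-R&-L(\epsilon_-)-R\end{pmatrix}. \tag{15}$$

**Lemma 1.** On the top of the loop and off the zone edge, $\mathsf M_0$ has a nonreal eigenvalue for some $\mathbf q$.

*Proof.* Choose a small $\mathbf q\ne0$ with

$$\tan\tfrac{k_x}2\tan\tfrac{q_x}2=-\tan\tfrac{k_y}2\tan\tfrac{q_y}2\equiv b .$$

Then $\epsilon_+=\epsilon_-=\epsilon'$, where $\epsilon'=\epsilon\,(1-b^2)\cos\frac{q_x}2\cos\frac{q_y}2$. The squared frequencies are the eigenvalues of $L(\epsilon')[L(\epsilon')+2R]$.

Since $\det L(\epsilon)=0$, we have $\det L(\epsilon')=\epsilon^2-\epsilon'^2>0$. The diagonal entries of $L$ are $-\epsilon\beta/\alpha$ and $-\epsilon\alpha/\beta$, so

$$\det[L(\epsilon)+2R]=G^2\sin^2\theta-\frac{2G\epsilon}{\sin\theta}(1+\cos^2\theta).$$

On this branch Eq. (8) gives $\epsilon/\sin\theta>\frac G2\sin^2\theta$. The last determinant is therefore negative, and it stays so for $\epsilon'$ near $\epsilon$. Thus one $\omega^2$ is negative. ∎

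On the edge, $\alpha=1$, $\beta=0$ and $\nu=G-\Delta$. The characteristic polynomial of $\mathsf M_0$ is then Eq. (11), with

$$\epsilon_\pm^2=16t^2\varsigma\cos^2\tfrac{\kappa\pm q_y}2,\qquad\varsigma=\sin^2\tfrac{q_x}2 .$$

**Lemma 2.** On the edge, if $m(\kappa)<0$, then $P$ has four simple real roots unless $\epsilon_+=\epsilon_-=0$. In that case the roots are $0,0,\pm D$. If $m(\kappa)>0$, then $P$ has a nonreal root for some $\mathbf q$.

*Proof.* Because $G\ge D$, $P$ is nondecreasing in $\epsilon_+^2$ and $\epsilon_-^2$ for $|\omega|\le D$. Also

$$P(0)=GD(\epsilon_+^2+\epsilon_-^2)+\epsilon_+^2\epsilon_-^2,\qquad P(D)=\epsilon_-^2\,[2D(G-D)+\epsilon_+^2].$$

If $m<0$, then for every $\mathbf q$ the polynomial is negative somewhere in $(0,D)$. Reversing $q_y$ shows the same for $(-D,0)$. When $P(0)>0$ this gives four sign changes. When $\epsilon_\pm=0$, $P=\omega^2(\omega^2-D^2)$.

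If $m>0$, take $q_y$ such that $P>0$ on $[0,D]$ at $\varsigma=1$. Then $P(0)$ and $P(D)$ are positive for every $\varsigma>0$. For small $\varsigma$ we have $P(D/2)<0$, so $(0,D)$ contains roots. They cannot cross its endpoints, so they must leave the real axis before $\varsigma$ reaches 1. ∎

For $\epsilon_+^2=\epsilon_-^2=z$, the minimum of $P$ is $zD(2G-D)-D^4/4$, attained at $\omega^2=D^2/2+z$. It is negative exactly when $z<16t_*^2$, and then the minimum lies in $(0,D)$. Monotonicity gives $m<0$ for $t<t_*$. Choosing $q_y=0$ gives $m>0$ for $t\cos(\kappa/2)>t_*$.

The tight-binding stable set is thus confined to the edge. Even there it has a double zero frequency along the whole line $q_x=0$, so corrections to the model decide the outcome.

## VI. Corrections from the Continuum

All estimates below refer to the deep limit, and $C$ denotes constants independent of $V_2$.

### A. Localized orbitals

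Let $\gamma$ be the normalized Gaussian $e^{-\sigma s^2/2}$, cut off smoothly and evenly to $|s|<s_0$ with $s_0$ small. Let $w_1$ be its normalized projection on the lowest band of $h$. Since $\|(h-e_0)\gamma\|=O(1)$, we have $\|w_1-\gamma\|=O(1/\sigma)$.

We bound the tails of $w_1$ by Agmon's method [19]. Define an even function $\Phi$ by $\Phi(0)=0$ and, for $s>0$, $\Phi'=0.9\,\sigma|\sin s|$, except that $\Phi'=0$ within $2s_0$ of each well. For small $s_0$, $\Phi(\pi)\ge1.7\sigma$. We claim that

$$|w_1(s)|\le C\sigma^{1/4}e^{-\Phi(s)}. \tag{16}$$

Take $|z-e_0|=\sigma$ and put $v=e^{\Phi}(h-z)^{-1}\gamma$, first truncating $\Phi$ at an arbitrary height. Integration by parts gives

$$2\|v'\|^2+\int\big[2\sigma^2\sin^2s-2\Phi'^2-\mathrm{Re}(z+V_2)\big]|v|^2=\mathrm{Re}\langle v,\gamma\rangle .$$

Since $z+V_2=O(\sigma)$, it follows that

$$\|v'\|+\sigma\|v\sin s\|\le C(\sigma^{1/2}\|v\|+\sigma^{-1/2}).$$

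Let $\chi$ be a periodic cutoff equal to 1 within $s_0$ of the wells and 0 beyond $2s_0$. As $\Phi$ is locally constant on its support, $(h-z)\chi v=\gamma+[h,\chi]v$. Therefore

$$\|\chi v\|\le C\sigma^{-1}(1+\|v'\|+\|v\|),\qquad \|(1-\chi)v\|\le C\|v\sin s\|.$$

Combining these bounds gives $\|v\|\le C/\sigma$ and $\|v'\|\le C\sigma^{-1/2}$, uniformly in the truncation. Hence $\|v\|_\infty\le C\sigma^{-3/4}$. Integrating around the circle proves Eq. (16).

Now set $w=w_1(x+y)\,w_1(x-y)$ and form the Bloch sums

$$\phi_{j,\mathbf k}(\mathbf r)=\sum_{\mathbf R\in j}e^{i\mathbf k\cdot(\mathbf R-\mathbf r)/\pi}\,w(\mathbf r-\mathbf R),\qquad j=A,B .$$

The combinations $\phi_A\pm\phi_B$ are products of one-dimensional Bloch functions. In this basis $H_0(\mathbf k)$ therefore has diagonal entries $\bar e$ and off-diagonal entries $\epsilon$, up to $O(t^3)$.

Consider an integral of two or four such sums, with bounded complex momenta adding to zero, and possibly with a factor $W$. We have $\Phi(s)+\Phi(s-n\pi)\ge|n|\Phi(\pi)$, and distinct sites of one sublattice are at least two steps apart. So Eq. (16) implies the following.

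- The integral is $O(t^{2/3})$ if both sublattices occur.
- It equals its on-site value up to $O(t^{4/3})$ if only one occurs.

The on-site values $g\int w^4$ and $-V_1\int Ww^2$ equal $G$ and $\Delta$ up to factors $1+o(1)$. We use these exact values from now on, which does not affect the theorem.

### B. Reduction to four modes

Introduce the norm $\|f\|_*=\|f\|+\sigma^{-1}\|\nabla^2f\|$. Interpolation bounds both $\|f\|_\infty$ and $\|\nabla f\|$ by $C\sigma^{1/2}\|f\|_*$.

Let $U=2V_2(1-\cos2x\cos2y)\ge0$. Expanding $\|(-\nabla^2+U)f\|^2$ and using $|\nabla^2U|\le C\sigma^2$ gives

$$\|\nabla^2f\|\le\|(-\nabla^2+U)f\|+C\sigma\|f\| .$$

Thus, on the circle $|z-2e_0|=\sigma$, the resolvent of $H_0(\mathbf 0)$ is $O(1/\sigma)$ as a map from $L^2$ to the $*$ norm. A Neumann series extends this bound to bounded complex $\mathbf k$. The maximum principle extends it to the reduced resolvent inside the circle.

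To keep the nonlinear problem analytic, replace $\bar u(\mathbf r)$ by $\check u(\mathbf r)=u(-\mathbf r)$ and solve

$$H(\mathbf k)u+gu^2\check u=\mu u,\qquad\int u\check u=1 .$$

Write $u=\alpha\phi_A+\beta\phi_B+u_\perp$, with $u_\perp$ in the complementary spectral subspace of $H_0(\mathbf k)$. The staggering and cubic terms, and their derivatives, are $O(t)$ on bounded sets of the $*$ norm. The contraction principle therefore gives an analytic $u_\perp$ with $\|u_\perp\|_*\le Ct/\sigma$. Its effect on the two remaining equations is $O(t^2/\sigma)$.

Pairing with $\phi_{j,-\mathbf k}$ and using the overlap estimates yields

$$\begin{aligned}(\bar e-\Delta+G\alpha^2-\mu)\alpha+\epsilon\beta&=O(r),\\ (\bar e+\Delta+G\beta^2-\mu)\beta+\epsilon\alpha&=O(t^{5/3}),\\ \alpha^2+\beta^2-1&=O(r/t),\end{aligned}\qquad r=\frac{t^2}\sigma+t^{5/3}|\beta|. \tag{17}$$

In units of $t$, this is a vanishing analytic perturbation of the nondegenerate problem (7). It has a locally unique solution, analytic in a fixed complex neighborhood of $\mathcal K$.

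For real $\mathbf k$, uniqueness forces invariance under $u\mapsto\overline{\check u}$. Hence $\check u=\bar u$, $\mu$ is real, and we have solved Eq. (2). Uniqueness also makes the branch respect the lattice symmetries. At $X$ it is the lowest even eigenfunction of $H_\psi$, so it equals $\psi_A$ by Eq. (6).

Next write $\mathcal L=\mathcal L_0+\mathcal V$, where

$$\mathcal L_0=\mathrm{diag}\big(H_0(\mathbf k+\mathbf q)-2e_0,\ 2e_0-H_0(\mathbf q-\mathbf k)\big),\qquad\|\mathcal V\|\le Ct .$$

The spectral projections of $\mathcal L$ and $\mathcal L_0$ for $|\omega|<\sigma$ have rank four and differ by $O(t/\sigma)$. Denote the latter by $\Pi$. The invariant subspace of $\mathcal L$ is the graph of a map $K=O(t/\sigma)$ from the range of $\Pi$ to its kernel. On this subspace $\mathcal L$ is represented by

$$\mathsf M=\Pi\mathcal L\Pi+\Pi\mathcal VK,$$

whose last term is $O(t^2/\sigma)$. The overlap estimates now show that:

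> $\mathsf M$ is given by Eq. (15), with $-\nu$ replaced by $\bar e(\mathbf k\pm\mathbf q)-\mu$ in $L(\epsilon_\pm)$, and with $\alpha,\beta,\mu$ taken from Eq. (17). The errors are $O(r)$ in the entries that involve only A, and $O(t^{5/3})$ in the others.

In particular, $(\mathsf M-\mathsf M_0)/t\to0$ uniformly, also for complex momenta.

For real momenta, all other eigenvalues of $\mathcal L$ are real. Indeed, a nonreal eigenvalue has $|\mathrm{Im}\,\omega|\le Ct$, and its eigenvector $(f_1,f_2)$ satisfies $\|f_1\|=\|f_2\|$. If $\mathrm{Re}\,\omega\ge\sigma/2$, the second row of Eq. (9) gives $(\sigma/2-Ct)\|f_2\|\le Ct\|f_1\|$, a contradiction. The first row excludes $\mathrm{Re}\,\omega\le-\sigma/2$.

### C. The phonon pair

When $\epsilon$ and $\epsilon_\pm$ are small compared with $t$, the matrix $\mathsf M$ has simple eigenvalues near $\pm D$ and two eigenvalues $\omega_1,\omega_2$ near zero. The function

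$$\delta(\mathbf k,\mathbf q)=(\omega_1-\omega_2)^2$$

is analytic. For real momenta, all four eigenvalues are real exactly when $\delta\ge0$. By Cauchy's estimates, $\delta/t^2$ converges with all derivatives to its tight-binding counterpart.

**Lemma 3.** Let $\lambda(\mathbf k)=\bar e(\mathbf k)+\epsilon(\mathbf k)^2/D$ and $\tau^2=St+(|\epsilon|^2+|\epsilon_+|^2+|\epsilon_-|^2)/t^2$. As $\tau\to0$, for real or complex momenta,

$$\delta=4G\big[\lambda(\mathbf k+\mathbf q)+\lambda(\mathbf k-\mathbf q)-2\lambda(\mathbf k)\big]+o(t^2\tau^2). \tag{18}$$

For $\mathsf M_0$ the same formula holds with $S=0$.

*Proof.* By Eq. (4), $t/\sigma=o(\tau^2)$ and $t^{2/3}=o(\tau)$. This is the step at which the divergence of $\sigma S$ makes virtual excitation of higher bands negligible. Equation (17) gives, in turn,

$$\beta=\epsilon/D+o(\tau),\qquad r=o(t\tau^2),\qquad \mu=\lambda(\mathbf k)-\Delta+G\alpha^2+o(t\tau^2).$$

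The BB block of $\mathsf M$ is $\mathrm{diag}(-D,D)+o(t)$. The AB and BA blocks are $\mathrm{diag}(\epsilon_+,-\epsilon_-)+o(t\tau)$. For $|\omega|\le Ct\tau$, eliminating the B components leaves

$$\begin{pmatrix}G\alpha^2+\Sigma_+&G\alpha^2\\-G\alpha^2&-G\alpha^2-\Sigma_-\end{pmatrix}+o(t\tau^2),\qquad\Sigma_\pm=\lambda(\mathbf k\pm\mathbf q)-\lambda(\mathbf k).$$

The secular equation is $\omega^2-G(\Sigma_++\Sigma_-)+o(t^2\tau^2)=0$. Rouché's theorem gives Eq. (18). The argument for $\mathsf M_0$ is identical. ∎

The error in Eq. (18) is too large near $\mathbf q=0$, but symmetry improves it. Write $c=\cos\kappa$ and take $|q_y|\le\pi$.

**Lemma 4.** As $\xi,q_x\to0$ in the deep limit, uniformly in $\kappa$ and $q_y$,

$$\delta=\frac{16Gt^2}D\Big[Q+o\big(q_x^2+(\xi^2+SD)q_y^2\big)\Big], \tag{19}$$

$$Q=(1+c\cos q_y)\,q_x^2-2\xi q_x\sin\kappa\sin q_y+c\,(1-\cos q_y)(2SD-\xi^2).$$

*Proof.* The function $\delta$ is even in $\mathbf q$. It vanishes at $\mathbf q=0$, because one member of the pair is the zero-frequency phase mode and the spectrum there is symmetric about zero. Reflection in $x$ makes $\delta$ even under $(\xi,q_x)\to(-\xi,-q_x)$. Consequently

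$$\delta=\delta_0(\kappa,q_y)+\mathcal A\,q_x^2+\mathcal B\,\xi q_xq_y+\mathcal C\,\xi^2q_y^2,$$

where $\delta_0$ is the value at $\xi=q_x=0$ and the coefficients are analytic. Divided by $t^2$, they converge uniformly to their tight-binding values. At $\xi=q_x=0$, those values follow by inserting Eq. (5) into Eq. (18) with $S=0$. This gives the terms of $Q$ that do not contain $S$.

At $\xi=q_x=0$ we have $\epsilon=\epsilon_\pm=0$, even for complex $q_y$. Lemma 3 then gives

$$\delta_0=32GSt^2c\,(1-\cos q_y)+o(St^3).$$

The remainder is analytic and has a double zero at $q_y=0$. By the maximum principle it is $o(St^3)\,q_y^2$. ∎

Provided $1+c\cos q_y>0$, the minimum of $Q$ over $q_x$ is attained at $q_x^*=\xi\sin\kappa\sin q_y/(1+c\cos q_y)$. Its value is

$$(1-\cos q_y)\big[2SDc-\xi^2B\big],\qquad B=c+\frac{\sin^2\kappa\,(1+\cos q_y)}{1+c\cos q_y}. \tag{20}$$

The function $B$ is nondecreasing in $\cos q_y$ and equals $2-c$ at $q_y=0$. This is the origin of the first inequality in Eq. (12).

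### D. Proof of Theorem 2

Existence was proved in Sec. VI B. If either remaining assertion failed, there would be a sequence of counterexamples with $V_2\to\infty$. We may assume that $\mathbf k$ converges along it, and also $\mathbf q$ where relevant.

*Stability.* Assume Eq. (12), and suppose there is a nonreal frequency at $\mathbf q$. Then $\xi^2=O(SD)\to0$, and $c$ is bounded below by a positive constant. Simple real eigenvalues stay real under a perturbation that preserves conjugation symmetry. By Lemma 2, therefore, $\epsilon_\pm/t\to0$ and $\delta<0$. There are two cases.

1. Suppose $q_x\to0$ and $1+c\cos q_y$ stays away from zero. The first inequality in Eq. (12), together with Eq. (20), gives
$$Q\ge(1+c\cos q_y)(q_x-q_x^*)^2+2\eta SD(1-\cos q_y)\ge C^{-1}(q_x^2+SDq_y^2).$$
Lemma 4 then gives $\delta\ge0$.

2. Otherwise $\kappa\to0$ and $q_y\to\pm\pi$. Let $\varsigma$ now denote the limit of $\sin^2(q_x/2)$. Then $\epsilon_+^2+\epsilon_-^2\ge8t^2\varsigma\kappa^2(1-o(1))$, and Lemma 3 gives
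$$\delta\ge\frac{32Gt^2}D\Big[\varsigma\kappa^2(1-o(1))+2SD(1-\varsigma)-\xi^2-o(SD)\Big].$$
Both $\kappa^2$ and $2SD$ exceed $\xi^2+\eta SD$ or equal it, so $\delta>0$.

Each case contradicts $\delta<0$.

*Instability.* Nonreal eigenvalues of $\mathsf M_0$ persist in $\mathsf M$. Lemmas 1 and 2 therefore settle the cases in which $\mathbf k$ tends to a point off the edge, or to an edge point with $m>0$. We may now assume that $\xi\to0$ and that one of the first two reversed inequalities holds.

1. Suppose the first holds and $\kappa$ does not tend to $\pi$. Then $2SDc-(2-c)\xi^2\le-C^{-1}(\xi^2+SD)$. Choose a small fixed $q_y\ne0$ and $q_x=q_x^*$. Equations (19) and (20) give $\delta<0$.

2. Suppose only the second holds. Then $\kappa^2\le\xi^2=O(SD)$. At $\mathbf q=(\pi,\pi)$, Lemma 3 gives
$$\delta=\frac{32Gt^2}D\big[\kappa^2-\xi^2+o(SD)\big]<0 .$$

3. Suppose $\mathbf k=(\pi+\xi,\pi+\zeta)\to M$. At $M$ itself, Lemma 4 gives $\delta<0$ for $q_x=0$ and $q_y\neq0$. Elsewhere choose $\mathbf q=(\xi,-\zeta)$, which makes $\epsilon_\pm=0$, and call the resulting discriminant $f(\xi,\zeta)$. It is symmetric in its arguments, even in each, and zero at the origin. Hence
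$$f=f(\xi,0)+f(0,\zeta)+\xi^2\zeta^2\tilde f$$
with $\tilde f$ analytic. Lemma 4 gives $f(0,\zeta)=-16GSt^2\zeta^2(1+o(1))$. The tight-binding form of Eq. (18) gives $\tilde f=-(8Gt^2/D)(1+o(1))$. Thus $f<0$.

These cases are exhaustive, which completes the proof. ∎

## VII. Conclusions

We have proved that the continuum double-well lattice supports an open set of dynamically stable loop states, and we have found its boundary in the deep limit. For $t<t_*$ the set is given by Eq. (14). It exists because of the $O(St^2)$ dispersion along the zone edge, which the nearest-neighbor model omits.

The point $X$ is not in this set. Its instability is weak in a deep lattice: for $t<t_*$, Lemmas 2 and 3 bound the growth rate by $o(S^{1/2}t^{3/2})$. Such a rate could easily escape a numerical search, and we do not propose it as the cause of the decay seen in Ref. [2]. The results do suggest preparing the condensate on the edge between $X$ and the midpoint of $XM$, rather than along $\Gamma X$.

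Our statements concern linear stability in two-dimensional mean-field theory. Theorem 2 gives no numerical value for the required depth, and it does not decide states within the arbitrarily small margin $\eta$ of the boundary. The shape of the stable region at moderate depth and the nonlinear lifetime of its states remain open.
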